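\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\chain}{ch}

\begin{document}

\title[Convexity and imaginary standard Lyndon words]
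{Standard Lyndon words for Kac-Moody algebras:\\ convexity and imaginary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that standard Lyndon words are convexly ordered for every symmetrizable Kac-Moody algebra, in the strong
form of a straightening law for an orthogonal basis. This extends the convexity theorem of Elkins and Tsymbaliuk for
untwisted affine types. We then prove their conjecture on the form of imaginary affine standard Lyndon words, for all
types and all orders, together with its analogue for twisted affine types. The proof is uniform and yields
a Euclidean-type algorithm that computes these words.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

\subsection{Summary}
\

Lalonde and Ram~\cite{LR} attached to a Lie algebra with an ordered set of generators $\{e_i\}_{i\in I}$ a basis
indexed by certain words in $I$, the standard Lyndon words. For the positive part $\fn^+$ of a simple Lie algebra
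there is one such word $\SL(\alpha)$ for each positive root $\alpha$, so the lexicographic order on words orders the roots.
By Rosso~\cite{R} and Leclerc~\cite{L}, this order is convex:
\begin{equation}\label{eq:intro-convex}
  \SL(\alpha)<\SL(\beta) \quad\Longrightarrow\quad \SL(\alpha)<\SL(\alpha+\beta)<\SL(\beta).
\end{equation}

In infinite types, an imaginary root may carry several words. For an untwisted affine algebra with $|I|=n+1$,
the root $k\delta$ carries $\SL_1(k\delta)>\dots>\SL_n(k\delta)$. Avdieiev and Tsymbaliuk~\cite{AT} computed all
the words in type $A^{(1)}_n$. For all untwisted affine types, Elkins and Tsymbaliuk~\cite{ET1} proved a version
of~\eqref{eq:intro-convex} that includes imaginary words, and showed that the chains
$\SL(\alpha),\SL(\alpha+\delta),\dots$ are monotone. In the sequel~\cite{ET2} they established the periodicity of
these chains of real words. For imaginary words they conjectured~\cite[Conjecture~6.26]{ET1} that
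\begin{equation}\label{eq:intro-conj}
  \SL_i(k\delta)=\SL^{ls}_i(\delta)\,w^{k-1}\,\SL^{rs}_i(\delta),\qquad
  \SL^{ls}_i(k\delta)=\SL^{ls}_i(\delta)\,w^{k-1},
\end{equation}
where $w$ is a cyclic permutation of $\SL_j(\delta)$ for some $j\leq i$, and $\ell=\ell^{ls}\ell^{rs}$ denotes
the splitting of $\ell$ after its longest proper Lyndon prefix. They proved~\eqref{eq:intro-conj} when $i=1$ and when
the smallest simple root occurs once in $\delta$. They also checked it by computer for $n\leq 8$, which covers the exceptional types.

This note has two main results.

The first is convexity for \emph{every symmetrizable Kac-Moody algebra} (Theorem~\ref{thm:convexity}).
We orthogonalize the Lalonde-Ram basis with respect to the contravariant form, and show that the resulting basis $\{E_w\}$ satisfies
\begin{equation}\label{eq:intro-LS}
  [E_u,E_v]\in \spn\big\{E_w \,\big|\, uv\leq w<v\big\} \qquad \text{for all standard Lyndon } u<v.
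\end{equation}
Real and imaginary words enter~\eqref{eq:intro-LS} on an equal footing, and the convexity theorem of~\cite{ET1}
is a special case (Remark~\ref{rem:ET}). It follows that the real roots are always in a reflection order in the
sense of Dyer (Corollary~\ref{cor:reflection}), and that monotonicity holds in twisted affine types too
(Proposition~\ref{prop:monotonicity}). The proof needs the invariant form, and we do not know whether~\eqref{eq:intro-convex}
holds for the real roots of non-symmetrizable algebras.

The second is a description of the imaginary words in \emph{every affine type, twisted or not, for every order}
(Theorem~\ref{thm:imaginary}). It proves the conjecture~\eqref{eq:intro-conj} in full, with $j<i$ whenever $i\geq 2$
(Corollary~\ref{cor:conjecture}), and uses no computer verification. The same argument shows that the flag defined by
the imaginary words comes from a nested sequence of connected Dynkin diagrams (Corollary~\ref{cor:connected}; compare the Connectivity
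conjecture of~\cite{ET2}). It also gives an algorithm for these words that evaluates no Lie brackets of words
(Proposition~\ref{prop:algorithm}).

Several of our tools have precedents. Formula~\eqref{eq:intro-LS} is modeled on the Levendorskii-Soibelman
relations~\cite{LS,Be}. Proposition~\ref{prop:cobracket} is a Lie-algebraic counterpart of Kharchenko's coproduct formula
for hyperletters~\cite{Kh}. For Nichols algebras with finite root systems, Angiono~\cite{A} obtained convexity from coideal
subalgebras and proved that Kharchenko's basis is orthogonal. The parabolic subsets in Section~\ref{sec:admissible} are
familiar from the theory of biconvex sets~\cite{I}, and the generators used there are those of Lazard elimination.

\subsection{Outline}
\

\begin{itemize}[leftmargin=0.5cm]
\item
Section~\ref{sec:setup} collects the facts we need on Lyndon words and Kac-Moody algebras.

\item
Section~\ref{sec:convexity} proves convexity and derives its consequences for real roots and chains.

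\item
Section~\ref{sec:admissible} sets up an induction on the rank in affine types. Each step cuts an admissible set of
words just below its imaginary members, and extracts an admissible set of smaller rank from the upper part.

\item
Section~\ref{sec:imaginary} determines the imaginary words that are discarded at each step, which proves
Theorem~\ref{thm:imaginary}. It ends with connectivity, the algorithm, and examples.
\end{itemize}


\section{Setup and Notations}\label{sec:setup}

\subsection{Lyndon words}
\

Fix a finite totally ordered set $I$. Words in $I$ are compared lexicographically, a proper prefix of a word being
smaller than the word, and $|w|$ is the length of $w$. We shall use two elementary facts without comment.
If $x<y$ and $x$ is not a prefix of $y$, then $xx'<yy'$ for all $x',y'$. If $p\leq x\leq pq$, then $p$ is a prefix of $x$.

A nonempty word is \textbf{Lyndon} if each of its nonempty proper suffixes is larger than it. The following is
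classical, see~\cite[Chapter 5]{Lo} and~\cite[\S2]{ET1}. If $u<v$ are Lyndon, then so is $uv$, and $u<uv<v$ and $uv<vu$.
Every nonempty word is a cyclic permutation of a power of a Lyndon word. A Lyndon word $\ell$ with $|\ell|>1$ splits into two
Lyndon words before its longest proper Lyndon suffix (the \textbf{costandard factorization}), and also after its
longest proper Lyndon prefix (the \textbf{standard factorization}). As in~\cite{ET1}, we write the latter as
$\ell=\ell^{ls}\ell^{rs}$.

\begin{lemma}[{\cite[Lemmas 3.3, 4.2]{ET1}}]\label{lem:words}
Let $\ell$ be a Lyndon word with $|\ell|>1$.

\noindent
(a) If $|\ell^{rs}|>1$, then $(\ell^{rs})^{ls}\leq \ell^{ls}$.

\noindent
(b) If $x$ is Lyndon, $x<\ell$ and $|x|<|\ell|$, then $x\leq \ell^{ls}$.
\end{lemma}

\subsection{Kac-Moody algebras}
\

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a symmetrizable Kac-Moody algebra over $\BC$, with Chevalley generators
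$e_i,f_i$ and simple roots $\alpha_i$ $(i\in I)$, root lattice $Q$, and standard invariant form $(\cdot,\cdot)$.
We identify $\fh^*$ with $\fh$ through this form, so that $[x,y]=(x,y)\alpha$ for $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$.
Real root spaces are one-dimensional, and $\mathfrak{sl}_2$-theory gives (\cite[Proposition 3.6]{K}):
\begin{enumerate}[leftmargin=1cm]
\item[(R)] Let $\alpha,\beta$ be real roots. If $\alpha+\beta$ is a root, then $[\fg_\alpha,\fg_\beta]\neq 0$.
If $(\alpha,\beta)<0$, then $\alpha+\beta$ is a root or zero.
\end{enumerate}

Let $x\mapsto x^\dagger$ be the negative of the compact involution of $\fg$. It is an antilinear anti-involution with
$e_i^\dagger=f_i$. The Hermitian form $\langle x,y\rangle=(x,y^\dagger)$ makes distinct root spaces orthogonal, is positive
definite on each root space (\cite[Theorem 11.7]{K}), and satisfies
\begin{equation}\label{eq:adjoint}
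  \langle [x,y],z\rangle=\langle y,[x^\dagger,z]\rangle .
\end{equation}

\subsection{Standard Lyndon words}
\

The \textbf{degree} of a word $w=i_1\dots i_k$ is $\ul{w}=\alpha_{i_1}+\dots+\alpha_{i_k}$. For a linear form $\pi$ we
write $\pi(w)$ instead of $\pi(\ul{w})$. Define $\bb[i]=e_i$, and $\bb[\ell]=[\bb[u],\bb[v]]$ if $\ell=uv$ is the costandard
factorization of a Lyndon word.

In the free Lie algebra, the elements $\bb[\ell]$ form a basis, and the expansion of $\bb[\ell]$ as a noncommutative
polynomial is $\ell$ plus larger words of the same degree~\cite[\S5.3]{Lo}. In $\fn^+$, let $\fn_{\geq w}$
(resp.\ $\fn_{>w}$) be the span of the $\bb[\ell]$ with $\ell\geq w$ (resp.\ $\ell>w$), where $\ell$ runs over Lyndon words of
all lengths. Suppose that $u<v$ are Lyndon. If two homogeneous Lie polynomials have smallest words $u$ and $v$, then their commutator
has smallest word $uv$. Therefore, for $x\in\fg_{\ul{u}}$ and $y\in\fg_{\ul{v}}$:
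\begin{equation}\label{eq:triangular}
  x\in \bb[u]+\fn_{>u},\quad y\in \bb[v]+\fn_{>v} \quad\Longrightarrow\quad [x,y]\in \bb[uv]+\fn_{>uv}.
\end{equation}
In particular, $\fn_{\geq w}$ and $\fn_{>w}$ are Lie subalgebras.

A Lyndon word $\ell$ is \textbf{standard} if $\bb[\ell]\notin\fn_{>\ell}$. Let $\SL$ be the set of such words.
By~\cite[\S2]{LR}, the $\bb[\ell]$ with $\ell\in\SL$ form a basis of $\fn^+$ compatible with the subspaces above, and
every Lyndon word that occurs as a consecutive subword of a word in $\SL$ belongs to $\SL$. We call $w\in\SL$ \textbf{real} or
\textbf{imaginary} according to the root $\ul{w}$. A positive real root $\alpha$ is the degree of a unique word $\SL(\alpha)\in\SL$.
When such a root appears in an inequality, it stands for this word.

\subsection{Affine Lie algebras}\label{ssec:affine}
\

Suppose that $\fg$ has affine type $X_N^{(r)}$, with $r\in\{1,2,3\}$ and $|I|=n+1$. For a real root $\alpha$ and $k\geq 1$, put
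\[
  \fc_k(\alpha)=[\fg_\alpha,\fg_{k\delta-\alpha}]\subset\fg_{k\delta}.
\]
We need the following facts from~\cite[Chapters 4--8]{K}.
\begin{enumerate}[leftmargin=1cm]
\item[(A1)] The form on $\BR Q$ is positive semidefinite with radical $\BR\delta$. The vector $\delta\in Q$ is indivisible
and has positive coordinates; we write $|\delta|$ for its height. The imaginary roots are the nonzero multiples of $\delta$, and
$[\fg_{k\delta},\fg_{l\delta}]=0$ for $k,l>0$.

\item[(A2)] The images $\bar\alpha\in\BR Q/\BR\delta$ of the real roots form a finite, possibly non-reduced, root system $\bar\Delta$.
The real roots with image $\bar\alpha$ form a progression $\alpha+r_\alpha\BZ\delta$ with $r_\alpha\in\{1,r\}$. If
$\bar\alpha+\bar\beta\in\bar\Delta$, then $\bar\alpha$ and $\bar\beta$ have lifts whose sum is a root.

\item[(A3)] The space $\fc_k(\alpha)$ depends only on $\pm\bar\alpha$. For a set $\Psi$ of real roots, the dimension of
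$\sum_{\alpha\in\Psi}\fc_k(\alpha)$ is the rank of $\{\bar\alpha\}_{\alpha\in\Psi}$ if $r\mid k$, and takes a single value
on all $k$ with $r\nmid k$.
\end{enumerate}
Here (A2) is read off from the list of real roots in~\cite[Proposition 6.3]{K}. For (A3), use the realization of $\fg$ by loops in
the simple Lie algebra of type $X_N$, twisted by a diagram automorphism $\sigma$ of order $r$~\cite[Theorems 7.4, 8.3]{K}. The roots of $X_N$
that restrict to $\bar\alpha$ form one $\sigma$-orbit. If $h$ is the coroot of one of them, then
$\fc_k(\alpha)=\BC\,\mathrm{pr}_k(h)\otimes\mathsf{t}^k$, where $\mathrm{pr}_k$ is the projection onto the
$e^{2\pi\sqrt{-1}k/r}$-eigenspace of $\sigma$. For $r=3$, the projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$ are complex conjugate.


\section{Convexity and Monotonicity}\label{sec:convexity}

Until Subsection~\ref{ssec:monotonicity}, $\fg$ is an arbitrary symmetrizable Kac-Moody algebra.

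\subsection{Statement of convexity}
\

For $w\in\SL$, let $E_w\in\fg_{\ul{w}}$ be the unique element of $\bb[w]+\fn_{>w}$ orthogonal to $\fn_{>w}$.
These elements form an orthogonal basis of $\fn^+$, and $\fn_{\geq \ell}$ is spanned by the $E_w$ with $w\geq \ell$.
If $w$ is real, then $E_w=\bb[w]$. For $S\subset\SL$, we put $\fn_S=\spn\{E_w \,|\, w\in S\}$.

\begin{theorem}\label{thm:convexity}
Let $u<v$ be standard Lyndon words.

\noindent
(a) If $E_w$ occurs in $[E_u,E_v]$, then $uv\leq w<v$. In particular, $u\leq w^{ls}<w<v$.

\noindent
(b) If $uv\in\SL$, then $E_{uv}$ occurs in $[E_u,E_v]$ with coefficient $1$.
\end{theorem}

Part (b) and the bound $uv\leq w$ come from~\eqref{eq:triangular}; for untwisted affine types compare~\cite[Proposition 4.18]{ET1}.
The substance of the theorem is the bound $w<v$.

\subsection{The cobracket}
\

Define $\partial\colon\fn^+\to\fn^+\otimes\fn^+$ by $(\partial x,a\otimes b)=(x,[a,b])$ for all $a,b\in\fn^-$.
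This map preserves degrees. We write $x\wedge y=x\otimes y-y\otimes x$, and use a dot for the adjoint action on tensors.
The next identity is the cocycle condition of the standard Lie bialgebra structure, and we include its short proof.

\begin{lemma}\label{lem:cocycle}
If $\alpha,\beta$ are positive roots, $x\in\fg_\alpha$ and $y\in\fg_\beta$, then
\[
  \partial[x,y]=x\cdot\partial y-y\cdot\partial x+(\alpha,\beta)\,x\wedge y.
\]
\end{lemma}

\begin{proof}
Let the subscripts $-,0,+$ denote the components in $\fn^-,\fh,\fn^+$. For $a,b\in\fn^-$, invariance of the form gives
\begin{align*}
  (\partial[x,y],a\otimes b)&=([a,x],[b,y])-([b,x],[a,y]),\\
  (x\cdot\partial y,a\otimes b)&=([a,x]_-,[b,y])-([b,x]_-,[a,y]),\\
  -(y\cdot\partial x,a\otimes b)&=([a,x]_+,[b,y])-([b,x]_+,[a,y]).
\end{align*}
The first line minus the other two is
$([a,x]_0,[b,y]_0)-([b,x]_0,[a,y]_0)$. Since $[a,x]_0=-(x,a)\alpha$, and likewise for the other brackets, this equals
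$(\alpha,\beta)(x\wedge y,a\otimes b)$.
\end{proof}

\begin{proposition}\label{prop:cobracket}
For every Lyndon word $w$, we have $\partial\bb[w]\in\fn^+\wedge\fn_{>w}$.
\end{proposition}

\begin{proof}
We use induction on $|w|$, starting from $\partial e_i=0$. Let $w=uv$ be the costandard factorization, and apply
Lemma~\ref{lem:cocycle} to $\bb[u]$ and $\bb[v]$. As $v>w$, the term $\bb[u]\wedge\bb[v]$ lies in $\fn^+\wedge\fn_{>w}$.

By induction, $\partial\bb[v]$ is a sum of tensors $x\wedge\bb[z]$ with $z>v$. We have
\[
  \bb[u]\cdot(x\wedge\bb[z])=[\bb[u],x]\wedge\bb[z]+x\wedge[\bb[u],\bb[z]].
\]
Here $z>w$, and $[\bb[u],\bb[z]]\in\fn_{\geq uz}\subset\fn_{>w}$ by~\eqref{eq:triangular}.

Similarly, $\partial\bb[u]$ is a sum of tensors $x\wedge\bb[z]$ with $z>u$ and, for degree reasons, $|z|<|u|$. Such a word $z$
does not begin with $u$, so $z>uv=w$. Thus $\partial\bb[u]\in\fn^+\wedge\fn_{>w}$. This space is stable under
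$\bb[v]$, which belongs to the subalgebra $\fn_{>w}$.
\end{proof}

\subsection{Proof of convexity}
\

\begin{proof}[Proof of Theorem~\ref{thm:convexity}]
By~\eqref{eq:triangular}, $[E_u,E_v]\in\bb[uv]+\fn_{>uv}$. This gives (b) and the bound $uv\leq w$. Since $u<w$ and $|u|<|w|$,
Lemma~\ref{lem:words}(b) gives $u\leq w^{ls}$.

Now let $w\in\SL$ satisfy $w\geq v$. Then both $E_u$ and $E_v$ are orthogonal to $\fn_{>w}$. As $E_w\in\fn_{\geq w}$,
Proposition~\ref{prop:cobracket} gives $\partial E_w\in\fn^+\wedge\fn_{>w}$. Hence
\[
  \langle E_w,[E_u,E_v]\rangle=(\partial E_w,E_v^\dagger\otimes E_u^\dagger)=0,
\]
so $E_w$ does not occur in $[E_u,E_v]$.
\end{proof}

\subsection{Real roots}
\

Together with (R), the theorem gives~\eqref{eq:intro-convex} whenever $\alpha,\beta,\alpha+\beta$ are positive real roots.
In indefinite types such triples may be scarce, so we record a stronger statement.

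\begin{lemma}\label{lem:cut}
Let $\SL=D\sqcup U$, where every word of $D$ is smaller than every word of $U$. Then
$\fn_U\oplus\fn_D^\dagger$ is a Lie subalgebra of $\fg$.
\end{lemma}

\begin{proof}
Both summands are subalgebras by Theorem~\ref{thm:convexity}. Let $x\in D$ and $y\in U$, and consider the homogeneous element
$\xi=[E_x^\dagger,E_y]$. If $\ul{x}=\ul{y}$, then $\xi=0$ by orthogonality. If $\xi\in\fn^+$ and $E_w$ occurs in $\xi$,
then $E_y$ occurs in $[E_x,E_w]$ by~\eqref{eq:adjoint}, so $x<y<w$ and $w\in U$. If $\xi\in\fn^-$ and $E_w$ occurs in $\xi^\dagger$,
then $E_x$ occurs in $[E_y,E_w]$, so $w<x<y$ and $w\in D$.
\end{proof}

\begin{corollary}\label{cor:reflection}
Let $\alpha<\beta$ be positive real roots, and let $\gamma=a\alpha+b\beta$ be a real root with $a,b\in\BR_{>0}$.
Then $\alpha<\gamma<\beta$. In other words, the positive real roots are in a reflection order in the sense of~\cite{D2}.
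\end{corollary}

\begin{proof}
The set $\Phi$ of real roots in $\BR\alpha+\BR\beta$ is the root system of a dihedral reflection subgroup $W'$,
see~\cite{D1,D2}. If $\mu<\nu$ are its simple roots, then its positive roots, listed by slope, are
\[
  \gamma_1=\mu,\quad \gamma_2=s_\mu\nu,\quad \gamma_3=s_\mu s_\nu\mu,\quad\dots,\quad \gamma'_2=s_\nu\mu,\quad \gamma'_1=\nu.
\]
We must show that this list is increasing. Given $D,U$ as in Lemma~\ref{lem:cut}, let $R$ be the set of $\rho\in\Phi$ with
$\fg_\rho\subset\fn_U\oplus\fn_D^\dagger$. Then $\Phi=R\sqcup(-R)$. By that lemma and $\mathfrak{sl}_2$-theory, $s_\rho\rho'\in R$ whenever
$\rho,\rho'\in R$ and $(\rho,\rho')<0$. Consequently, if $R$ contains a base $y\{\mu,\nu\}$ with $y\in W'$, then $R=y\Phi^+$.
The same holds for $-R$.

Taking $U=\{w \,|\, w\geq\gamma_1\}$ shows that $\gamma_1=\min\Phi^+$. Suppose that $\gamma_1<\dots<\gamma_k$ are the $k$ smallest elements of
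$\Phi^+$ and do not exhaust it. For $U=\{w \,|\, w\geq\gamma_{k+1}\}$, the set $R$ contains the base $\{-\gamma_k,\gamma_{k+1}\}$, and hence all of
$\Phi^+\setminus\{\gamma_1,\dots,\gamma_k\}$. So $\gamma_{k+1}$ is the next smallest element. The symmetric argument, with
$D=\{w \,|\, w\leq\gamma'_k\}$ and $-R$, shows that $\gamma'_k$ is the $k$-th largest.
\end{proof}

\subsection{Monotonicity}\label{ssec:monotonicity}
\

\emph{From now on, $\fg$ is of affine type.} An imaginary word $z$ of degree $k\delta$ is \textbf{linked} to a real
root $\alpha$, or to a word of degree $\alpha$, if $E_z$ is not orthogonal to $\fc_k(\alpha)$. By (A3) this depends only on
$\pm\bar\alpha$, and then~\eqref{eq:adjoint} gives
\begin{equation}\label{eq:linked}
  z \text{ is linked to } \alpha \quad\Longleftrightarrow\quad [E_z,\fg_\alpha]\neq 0.
\end{equation}
In this case both $\alpha+k\delta$ and $\alpha-k\delta$ are roots. By Theorem~\ref{thm:convexity}(b) and (A1), the factors $z^{ls}$ and $z^{rs}$ of
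an imaginary word $z$ are real, and $z$ is linked to them.

The \textbf{chain} $\chain(\alpha)$ of a real root $\alpha$ is the sequence of all positive real roots with image $\bar\alpha$, listed by height.
The next result extends~\cite[Proposition 5.21, Corollary 5.23]{ET1} to twisted types.

\begin{proposition}\label{prop:monotonicity}
For every real root $\alpha$, one of the chains $\chain(\alpha)$, $\chain(-\alpha)$ is increasing and the other is decreasing.
Every imaginary word linked to $\alpha$ lies above the whole increasing chain and below the whole decreasing chain.
\end{proposition}

\begin{proof}
Let $z$ of degree $k\delta$ be linked to $\alpha$, and let $\beta\in\chain(\pm\alpha)$. By~\eqref{eq:linked} and Theorem~\ref{thm:convexity},
$\beta+k\delta$ lies strictly between $\beta$ and $z$. So the sequence $\beta,\beta+k\delta,\beta+2k\delta,\dots$ moves monotonically towards $z$
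and stays on one side of it.

By (R), $\fc_{r_\alpha}(\alpha)\neq 0$, so some word $z$ of degree $r_\alpha\delta$ is linked to $\alpha$. Hence both chains are monotone. If $\beta$ is
the first root of $\chain(\alpha)$, then $r_\alpha\delta-\beta\in\chain(-\alpha)$, and $z$ lies between these two roots by Theorem~\ref{thm:convexity}.
So the two chains run in opposite directions. The last claim now follows from the first paragraph.
\end{proof}

\begin{remark}\label{rem:ET}
Let $r=1$. By~\cite[Lemmas 4.15, 4.17]{ET1}, the elements $M_k(\alpha)$ and $m_k(\alpha)$ of that paper correspond to the largest and the
smallest word of degree $k\delta$ linked to $\alpha$. Besides~\eqref{eq:intro-convex} for real roots, \cite[Theorem 5.4]{ET1} makes two assertions about each word
$z$ of degree $k\delta$ with $m_k(\alpha)\leq z\leq M_k(\alpha)$: the root $\alpha+k\delta$ lies between $\alpha$ and $z$, and $z$ lies between $\alpha$ and
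$k\delta-\alpha$ if the latter is positive. Both follow from Theorem~\ref{thm:convexity} applied to the two extreme words.
\end{remark}


\section{Admissible sets and their generators}\label{sec:admissible}

\subsection{Admissible pairs}
\

We shall remove the imaginary words one family at a time, starting with the smallest. The following definition
lists the properties that survive each step.

\begin{definition}\label{def:admissible}
Let $B\subset S\subset\SL$ with $|B|=i+1\geq 2$, and let $V\subset\BR Q$ be spanned by the degrees of the words of $B$.
The pair $(S,B)$ is \textbf{admissible of rank $i$} if:
\begin{enumerate}[leftmargin=1cm]
\item[\rm(S1)] the words of $B$ are real, and their degrees form a basis of a lattice containing $\delta$;
\item[\rm(S2)] $\fn_S$ is a Lie subalgebra;
\item[\rm(S3)] each $w\in S\setminus B$ has $|w|>1$ and $w^{ls},w^{rs}\in S$, while each $b\in B$ with $|b|>1$ has $b^{ls}<\min B$;
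\item[\rm(S4)] all but finitely many real words with degree in $V$ belong to $S$;
\item[\rm(S5)] every imaginary word linked to a real root in $V$ belongs to $S$.
\end{enumerate}
\end{definition}

The pair $(\SL,I)$ is admissible of rank $n$. \emph{For the rest of this section, fix an admissible pair $(S,B)$ of rank $i$.}
By (S3), every word of $S$ is a concatenation of words of $B$. So its degree lies in $V$, and $\min S=\min B$.
For a subspace $V'\subset \BR Q$, let $\fc_k(V')$ be the sum of the $\fc_k(\alpha)$ over all real roots $\alpha\in V'$.

\begin{lemma}\label{lem:span}
We have $\fn_S\cap\fg_{k\delta}=\fc_k(V)$. If $r\mid k$, then $V$ is spanned by $\delta$ and the degrees of the words $z^{ls}$,
where $z\in S$ runs over the words of degree $k\delta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:convexity} and (S2), the brackets $[E_{z^{ls}},E_{z^{rs}}]$ for these $z$ form a basis of $\fn_S\cap\fg_{k\delta}$.
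Hence $\fn_S\cap\fg_{k\delta}=\sum_z\fc_k(\ul{z^{ls}})\subset\fc_k(V)$. The reverse inclusion is (S5). The second claim follows
from the dimension formula in (A3).
\end{proof}

\subsection{The cut below the imaginary words}
\

Split $S=D\sqcup U$, where
\[
  U=\big\{w\in S \,\big|\, w\geq z \text{ for some imaginary } z\in S\big\}.
\]
Every word of $D$ is real and is smaller than every word of $U$. By Theorem~\ref{thm:convexity} and (S2), $\fn_U$ is a subalgebra.

\begin{lemma}\label{lem:pi}
There is a nonzero linear form $\pi$ on $V$ with $\pi(\delta)=0$ such that:

\noindent
(a) $\pi\leq 0$ on $U$ and on every decreasing chain in $V$;

\noindent
(b) every chain in $V$ on which $\pi\leq 0$ lies in $U$ from some term on.
\end{lemma}

\begin{proof}
If $\SL(\alpha)\in U$, then $\SL(\alpha+r_\alpha\delta)\in U$: take the bracket with $E_z$ for a word $z$ of degree $r_\alpha\delta$ linked to $\alpha$,
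which is in $U$ by (S5). So a chain that meets $U$ lies in $U$ from some term on. In the root system
$\Phi=\bar\Delta\cap(V/\BR\delta)$, let $P$ be the set of those $\bar\alpha$ for which $\chain(\alpha)$ meets $U$.

The set $P$ is closed under addition within $\Phi$. This follows from (A2) and (R), since the lifts may be shifted by large multiples of $r\delta$.
Every decreasing chain in $V$ meets $U$, by Proposition~\ref{prop:monotonicity}, (S4) and (S5). Hence $P\cup(-P)=\Phi$.

For an imaginary $z\in S$, the set of chains in $V$ lying entirely below $z$ is finite, and it is nonempty because it contains the chain of $z^{ls}$.
These sets are nested, so some chain belongs to all of them. That chain does not meet $U$, and so $P\neq\Phi$.

Thus $P$ is a proper parabolic subset of $\Phi$. By~\cite[Ch.~VI, \S1.7, Proposition 20]{Bo}, it has the form
$\{\bar\alpha\in\Phi \,|\, \pi(\bar\alpha)\leq 0\}$ for a nonzero linear form $\pi$ on $V/\BR\delta$.
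\end{proof}

Call $g\in U$ a \textbf{generator} if $g\in B$ or $g^{ls}\in D$. Any other word $w\in U$ has $w^{ls},w^{rs}\in U$.
Hence every word of $U$ is a concatenation of generators. The proper Lyndon prefixes of a generator are smaller than all
words of $U$, so no generator is a proper prefix of another. By Lemma~\ref{lem:words}(a):
\begin{equation}\label{eq:right-factor}
  w\in S\setminus B,\quad w^{ls}\in D,\quad w^{rs}\in U \quad\Longrightarrow\quad w^{rs} \text{ is a generator}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $y_1,\dots,y_m\in U$, and suppose that $\alpha=\ul{y_1}+\dots+\ul{y_m}$ is a real root. Then $\SL(\alpha)\in U$.
If $m\geq 2$, then $\SL(\alpha)$ is not a generator.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq 2$. As $(\alpha,\alpha)>0$, some $y=y_s$ has $(\alpha,\ul{y})>0$.
Then $y$ is real, and $\beta=\alpha-\ul{y}$ is a root by (R). If $\beta$ is real, put $x=\SL(\beta)$, which is in $U$ by induction.
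If $\beta=k\delta$, then $\fc_k(\alpha)\neq 0$ by (R). In this case let $x$ be a word of degree $k\delta$ linked to $\alpha$, and hence to $y$; it is in $U$ by (S5).

In both cases $[E_x,E_y]$ is a nonzero multiple of $E_w$, where $w=\SL(\alpha)$. So $w\in U$, and
$w^{ls}\geq\min\{x,y\}$ by Theorem~\ref{thm:convexity}. Therefore $w$ is not a generator.
\end{proof}

\subsection{Records}
\

Call $p\in D$ a \textbf{record} if every larger word of $D$ is longer than $p$. For any $N$, the largest word of $D$ of length
$<N$, if there is one, is a record. By Lemma~\ref{lem:words}(b), every generator $g\notin B$ satisfies
\begin{equation}\label{eq:left-factor}
  g^{ls}=\max\big\{w\in D \,\big|\, |w|<|g|\big\}.
\end{equation}
So $g^{ls}$ is a record. There is also at most one generator in each imaginary degree, since the degree determines $g^{ls}$ and then
the real word $g^{rs}$.

\begin{lemma}\label{lem:records}
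The records form an infinite sequence $p_0<p_1<\cdots$, and every word of $D$ is smaller than some record. We have
$B\cap D=\{p_0\}$. The standard factorization of $p_{t+1}$ is $p_th_t$, where $h_t$ is a generator. Finally,
$\pi(p_0)\geq\pi(p_1)\geq\cdots$, and all these numbers are positive.
\end{lemma}

\begin{proof}
Let $r\mid k$. By Lemma~\ref{lem:span}, some $z\in S$ of degree $k\delta$ has $\pi(z^{ls})\neq 0$. As $z^{rs}\in U$, we get
$\pi(z^{ls})>0$. So $z^{ls}\in D$, and it is the largest word of $D$ of length $<k|\delta|$ by~\eqref{eq:left-factor}.
Since $[E_{z^{ls}},E_z]\neq 0$, the word $\SL(\ul{z^{ls}}+k\delta)$ lies in $S$ and exceeds $z^{ls}$. It has $\pi>0$, so it is in $D$.
Letting $k$ grow, we see that $D$ has no largest element, and that the records with $\pi>0$ are cofinal in $D$. Since larger records are longer,
the records form a sequence.

Let $b_0<b_1$ be the two smallest words of $B$. Then $b_0\in D$. We claim that each $w\in S$ with $w\geq b_1$ is a concatenation of words of
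$B\setminus\{b_0\}$. By induction on $|w|$, it is enough to check that $w^{ls}\geq b_1$ when $w\notin B$. If this fails, then $w^{ls}<b_1<w$,
so $w^{ls}$ is a proper prefix of $b_1$. This gives $b_1^{ls}\geq w^{ls}\geq b_0$, contrary to (S3).
The degrees of the words of $U$ span $V$ by Lemma~\ref{lem:span}, as $z,z^{rs}\in U$ for imaginary $z\in S$. So the claim forces $b_1\in U$.
Thus $B\cap D=\{b_0\}$, every word of $D$ begins with $b_0$, and $p_0=b_0$.

The words of $D$ shorter than $p_{t+1}$ are smaller than $p_{t+1}$, so the largest of them is $p_{t+1}^{ls}$ by Lemma~\ref{lem:words}(b).
Hence $p_{t+1}^{ls}$ is a record, and it equals $p_t$. The word $h_t=p_{t+1}^{rs}\in S$ is larger and shorter than $p_{t+1}$. So it is in $U$,
and it is a generator by~\eqref{eq:right-factor}. As $\pi(h_t)\leq 0$, the last assertion follows from the first paragraph.
\end{proof}

The next lemma says that the \textbf{steps} $h_t$ are chosen greedily.

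\begin{lemma}\label{lem:greedy}
Suppose that $y\in U$ begins with a generator $g>h_t$, and that $[E_{p_t},E_y]\neq 0$. Then $\ul{p_t}+\ul{y}$ is the degree of
a word of $U$. In particular, $\pi(p_t)+\pi(y)\leq 0$.
\end{lemma}

\begin{proof}
Let $E_w$ occur in $[E_{p_t},E_y]$. Then $w\in S$ and $w\geq p_ty$. Since $h_t$ is not a prefix of $g$, the word $p_ty$ exceeds every word that begins
with $p_th_t$. So $w$ exceeds all records, and $w\in U$.
\end{proof}

\subsection{Lines of generators}\label{ssec:lines}
\

By~\eqref{eq:right-factor} and~\eqref{eq:left-factor}, the standard factorization of a generator $g\notin B$ has the form $g=p_th$,
where $h$ is a generator. We call $g$ a \textbf{child} of $h$, and say that $g$ is \textbf{born at time} $t$. The $i$ generators that lie in $B$
are born at time $-1$. By Lemma~\ref{lem:words}(a), a parent is born no later than its child, and $h_t$ is born at a time $\leq t$.

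A child is smaller than its parent and has a larger value of $\pi$. So a generator with $\pi=0$ has no children, and all parents are real.

\begin{lemma}\label{lem:child}
If $h$ has a real child born at time $t$, then $\ul{p_s}+\ul{h}$ is not the degree of a word of $U$ for any $s<t$.
In particular, $h$ has at most one real child, and this child is born before all the other children of $h$.
\end{lemma}

\begin{proof}
The real child has degree $(\ul{p_s}+\ul{h})+\ul{h_s}+\dots+\ul{h_{t-1}}$. Apply Lemma~\ref{lem:sums}.
\end{proof}

The real generators thus split into $i$ \textbf{lines}. Each line starts at a word of $B\setminus\{p_0\}$ and proceeds from parent to real child.
The lines are finite, because $\pi$ takes finitely many values on roots. Let $T_t$ be the $i$-element set that contains, from each line, the last member born
at a time $\leq t$. We have:
\begin{equation}\label{eq:step-in-T}
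  h_t \text{ is real} \quad\Longrightarrow\quad h_t\in T_t .
\end{equation}
Indeed, a child of $h_t$ born at a time $s\leq t$ would give $0\geq\pi(p_s)+\pi(h_t)\geq\pi(p_{t+1})>0$.

Imaginary generators exist, by the proof of Lemma~\ref{lem:records}. Let $z_1$ be the shortest one, and write
\[
  \ul{z_1}=d\delta,\qquad u=z_1^{ls}=p_\tau,\qquad v=z_1^{rs}.
\]
By~\eqref{eq:left-factor}, no imaginary generator is born before time $\tau$. So $h_0,\dots,h_{\tau-1}$ are real.

Consider \textbf{states} $(p;T)$, where $p$ is a word and $T$ is a set of $i$ words. Each $h\in T$ defines two \textbf{moves}:
\[
  \text{\emph{birth}: replace $h$ by $ph$ in $T$};\qquad\qquad \text{\emph{growth}: replace $p$ by $ph$}.
\]
Start from $(p_0;B\setminus\{p_0\})$. At time $t=0,1,\dots$, carry out the births of all real generators born at time $t$, in decreasing
order of their parents. This leads to the state $(p_t;T_t)$. Then carry out the growth move with $h_t$, which is allowed by~\eqref{eq:step-in-T} as long as $h_t$ is real.
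In this way we reach $(u;T_\tau)$.

In each state, the degrees of $p$ and of the words of $T$ form a basis of the lattice in (S1). Denote the corresponding coordinates by $\phi$ and
$\phi_g$ $(g\in T)$. A move with $h$ changes only one coordinate:
\begin{equation}\label{eq:moves}
  \text{birth:}\quad \phi\mapsto\phi-\phi_h;\qquad\qquad \text{growth:}\quad \phi_h\mapsto\phi_h-\phi .
\end{equation}

\begin{lemma}\label{lem:signs}
In the state $(u;T_\tau)$, the following holds for all $g\in T_\tau$:

\noindent
(a) $\phi\leq 0\leq\phi_g$ on every real generator born at a time $\leq\tau$;

\noindent
(b) $\phi_g(\delta)>0$.
\end{lemma}

\begin{proof}
(a) These signs hold when a generator enters $T$, and~\eqref{eq:moves} preserves them.

(b) By (a), $d\,\phi_g(\delta)=\phi_g(v)\geq 0$. So $\phi_g\geq 0$ on all generators, real or imaginary, born at a time $\leq\tau$.
We claim that $\phi_g(w)\geq 0$ for all $w\in S$ with $w\geq u$, and argue by induction on $|w|$. The claim is clear if $w=u$ or $w\in B$.
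If $w\notin B$ and $w^{ls}\geq u$, it follows by induction. In the remaining case $w^{ls}<u<w$. Then $|w|\leq|u|$ by
Lemma~\ref{lem:words}(b), so $w\in U$ because $u$ is a record. Thus $w$ is a generator born before time $\tau$, and the claim holds again.

Every imaginary $z\in S$ has $z^{ls},z^{rs}\geq u$. If $\phi_g(\delta)=0$, then the claim gives $\phi_g(z^{ls})=0$ for all such $z$.
Then $\phi_g=0$ by Lemma~\ref{lem:span}, which is absurd.
\end{proof}

\subsection{Lowering the rank}
\

Put $V'=\ker\pi$ and $B'=T_\tau$. Let $S'$ be the set of all $w\in U$ with $\pi(w)=0$, except for the imaginary generators.

\begin{lemma}\label{lem:Bprime}
Let $i\geq 2$. Then $B'$ is the set of all real generators with $\pi=0$, and every other real generator has a real child.
The degrees of the words of $B'$ form a basis of $V'$, and
\begin{equation}\label{eq:delta}
  \delta=\sum_{g\in B'}m_g\,\ul{g}\qquad\text{with all } m_g\in\BZ_{>0}.
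\end{equation}
Each $g\in B'$ has $|g|<|\delta|$ and exceeds every imaginary generator.
\end{lemma}

\begin{proof}
We have $v\notin T_\tau$, as otherwise $\phi_g(\delta)=0$ for $g\in T_\tau\setminus\{v\}$, contrary to Lemma~\ref{lem:signs}(b).
So $v$ has a real child $p_sv$ with $s\leq\tau$. Then
$d\delta=\ul{p_sv}+\ul{h_s}+\dots+\ul{h_{\tau-1}}$, and Lemma~\ref{lem:signs}(a) gives $\phi(\delta)\leq 0$. All terms on the right of
\[
  0=\pi(\delta)=\phi(\delta)\pi(u)+\sum_{g\in B'}\phi_g(\delta)\pi(g)
\]
are therefore nonpositive, and so they vanish. Hence $\phi(\delta)=0$, which gives~\eqref{eq:delta}, and $\pi=0$ on $B'$.
In particular, the words of $B'$ are the last members of the lines, and their degrees form a basis of the $i$-dimensional space $V'$.

As $i\geq 2$, formula~\eqref{eq:delta} gives $|g|<|\delta|$. If $g<z$ for an imaginary generator $z$, then $g\leq z^{ls}\in D$ by
Lemma~\ref{lem:words}(b), which is impossible.
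\end{proof}

\begin{proposition}\label{prop:descent}
(a) No imaginary generator is linked to a real root in $V'$.

\noindent
(b) If $i\geq 2$, then $(S',B')$ is admissible of rank $i-1$. If $i=1$, then $S'=\emptyset$.

\noindent
(c) We have $d\in\{1,r\}$, and $d=1$ exactly when $\fc_1(V)\neq\fc_1(V')$. The imaginary generators form a sequence
$z_1>z_2>\cdots$ with $\ul{z_k}=kd\delta$.
\end{proposition}

\begin{proof}
Note that if $w\in U$ has $\pi(w)=0$ and is not a generator, then $w^{ls}$ and $w^{rs}$ lie in $U$ and have $\pi=0$.
If $i=1$, then $V'=\BR\delta$ contains no real roots. Since the two factors of an imaginary word are real, (a) and (b) hold in this case.
So let $i\geq 2$ in these two parts.

(a) Call an imaginary generator $z$ \emph{bad} if it is linked to a real root in $V'$. By Proposition~\ref{prop:monotonicity}, some chain in $V'$ then
lies below $z$. Let $w$ be the first word of that chain that is in $U$, see Lemma~\ref{lem:pi}(b). As $z^{ls}<w<z$, Lemma~\ref{lem:words}(b) gives $|z|\leq|w|$.
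There are finitely many chains, and hence finitely many bad words.

Suppose that $z$ is the smallest bad word, and take $w$ as above. Starting from $w$, pass repeatedly to the left standard factor until a generator $g$ is reached.
Then $\pi(g)=0$ and $g\leq w<z$, so $g$ is imaginary by Lemma~\ref{lem:Bprime}. In particular $g\neq w$, so the previous word in this process has standard
factorization $gy$ with $\pi(y)=0$. As $[E_g,E_y]\neq 0$, the word $y$ is real and $g$ is linked to it. Thus $g$ is a smaller bad word, a contradiction.

(b) Property (S1) follows from Lemma~\ref{lem:Bprime}, (S4) from Lemma~\ref{lem:pi}(b), and (S5) from (a).
For (S2), let $E_w$ occur in $[E_x,E_y]$ with $x,y\in S'$. Then $w\in U$ and $\pi(w)=0$. If $w$ is imaginary, then $x$ is real and $w$ is linked to $x$,
so $w$ is not a generator by (a). Hence $w\in S'$.

For (S3), a word $w\in S'\setminus B'$ is not a generator, so its two factors lie in $U$ and have $\pi=0$. Since $[E_{w^{ls}},E_{w^{rs}}]\neq 0$, neither of them
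is an imaginary generator, by (a). Finally, if $b\in B'$ and $|b|>1$, then $b^{ls}$ is smaller than every word of $U$.

(c) By (b) and Lemma~\ref{lem:span}, the number of generators of degree $k\delta$ equals $\dim\fc_k(V)-\dim\fc_k(V')$. We know that it is at most $1$.
By (A3), it equals $1$ if $r\mid k$, and takes a single value on all other $k$. This proves the statements on degrees.
The inequality $z_k<z_{k+1}$ would give $z_k\leq z_{k+1}^{ls}\in D$ by Lemma~\ref{lem:words}(b), so $z_k>z_{k+1}$.
\end{proof}


\section{Imaginary words}\label{sec:imaginary}

\subsection{Statement of the structure theorem}
\

\begin{theorem}\label{thm:imaginary}
Let $\fg$ be of affine type $X_N^{(r)}$ with $|I|=n+1$, and fix any order on $I$. For $1\leq i\leq n$ there are $d_i\in\{1,r\}$ and words $u_i,v_i,w_i$,
with $u_iv_i$ and $w_i$ both of degree $d_i\delta$, such that:

\noindent
(a) The imaginary standard Lyndon words are precisely the words
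\[
  z_{i,k}=u_i\,w_i^{\,k-1}\,v_i \qquad (1\leq i\leq n,\ k\geq 1),
\]
and their standard factors are $z_{i,k}^{ls}=u_iw_i^{\,k-1}$ and $z_{i,k}^{rs}=v_i$.

\noindent
(b) We have $z_{i,k}>z_{j,l}$ if $i<j$, and also if $i=j$ and $k<l$.

\noindent
(c) We have $d_1=1$ and $w_1=z_{1,1}$. For $i\geq 2$, the word $w_i$ is a cyclic permutation of a power of some $z_{j,l}$ with $j<i$.
\end{theorem}

If $r=1$, then $z_{i,k}=\SL_i(k\delta)$ by (b). Moreover $\ul{w_i}=\delta$, so in (c) both $l$ and the exponent of the power equal $1$. Hence:

\begin{corollary}\label{cor:conjecture}
The conjecture~\eqref{eq:intro-conj} of~\cite{ET1} holds for all untwisted affine types and all orders. For $i\geq 2$, it holds with $j<i$.
\end{corollary}

\subsection{Proof of the structure theorem}
\

We keep the notation of Section~\ref{sec:admissible} for an admissible pair $(S,B)$ of rank $i$.

\begin{proposition}\label{prop:family}
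There is a word $w$ such that $z_k^{ls}=uw^{k-1}$ and $z_k^{rs}=v$ for all $k\geq 1$. If $i=1$, then $d=1$ and $w=z_1$.
If $i\geq 2$, then $w$ is a cyclic permutation of a power of an imaginary word $\ell>z_1$.
\end{proposition}

\begin{proof}
Write $x_k=z_k^{ls}$ and $y_k=z_k^{rs}$. Each $x_k$ is a record with $x_k\geq u$.

Suppose first that $i=1$. A real child of $y_k$ would be born before $z_k$ by Lemma~\ref{lem:child}. So it would have $\pi\geq\pi(z_k)=0$, and hence $\pi=0$.
This is impossible, as $V'=\BR\delta$. Thus each $y_k$ is the last member of the only line, so $y_k=v$ and $T_\tau=\{v\}$.
The vectors $\ul{u},\ul{v}$ form a basis of a lattice containing $\delta$, and their sum is $d\delta$, so $d=1$.
For $t\geq\tau$ we have $\pi(p_t)+\pi(v)\leq 0$, so $h_t\neq v$, and $h_t$ is imaginary by~\eqref{eq:step-in-T}. The steps from $x_k$ to $x_{k+1}$ have
total degree $\delta$. Therefore $x_{k+1}=x_kz_1$, as required.

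Now let $i\geq 2$. Let $g_*$ be the smallest real generator. It has no real child, so $g_*=\min B'$.
Some real generator $g$ lies outside $B$, for instance the real child of $v$. Any such $g$ satisfies $g^{ls}<g_*\leq g$,
so $g^{ls}$ is a proper prefix of $g_*$, and $g_*^{ls}\geq g^{ls}$. Hence $g_*\notin B$, and if
\[
  g_*=p_{t_*}v_*
\]
is its standard factorization, then no real generator is born after time $t_*$. Also $t_*\leq\tau$, since $g_*\in T_\tau$.
For $t\geq t_*$ we have $T_t=B'$, so $\pi(h_t)=0$ by~\eqref{eq:step-in-T}. We may therefore scale $\pi$ so that
$\pi(p_t)=1$ for all $t\geq t_*$. By Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:no-larger}
  [E_{p_t},E_g]=0\qquad\text{whenever}\quad t\geq t_*,\quad g\in B',\quad g>h_t .
\end{equation}

Since $\pi(y_k)=-1$, the generator $y_k$ has a real child $g_k=p_sy_k$, where $s=s(k)\leq t_*$. From $\pi(p_s)\geq 1$ and
$\pi(g_k)\leq 0$ we get $\pi(p_s)=1$. So $g_k$ and the real generators $h_s,\dots,h_{t_*-1}$ all have $\pi=0$, that is, they lie in $B'$.
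We have
\begin{equation}\label{eq:xi}
  \ul{p_{t_*}}+\ul{y_k}=\ul{g_k}+\ul{h_s}+\dots+\ul{h_{t_*-1}},
\end{equation}
and the steps in this sum differ from $g_*$, as they are born before time $t_*$.

\smallskip
\emph{Step 1: $h_t\in B'$ for all $t\geq t_*$.} Suppose that some $h_t$ is imaginary. By Lemma~\ref{lem:Bprime} and~\eqref{eq:no-larger},
$E_{p_t}$ commutes with $E_g$ for all $g\in B'$. So does $E_{h_t}$, by Proposition~\ref{prop:descent}(a), and therefore so does
$E_{p_{t+1}}=[E_{p_t},E_{h_t}]$. Since $[E_{p_{t+1}},E_{h_{t+1}}]\neq 0$, the step $h_{t+1}$ is imaginary too. By induction, $E_{p_{t'}}$ commutes with
all these $E_g$ for every $t'\geq t$. But if $k$ is a multiple of $r$, then $\ul{x_k}+\ul{g_k}=\ul{p_s}+kd\delta$ is a root,
so $[E_{x_k},E_{g_k}]\neq 0$ by (R). For large $k$ this is a contradiction.

Combining Step 1 with~\eqref{eq:no-larger} and (R), we obtain for $t\geq t_*$:
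\begin{equation}\label{eq:rule}
  h_t=\max\big\{g\in B' \,\big|\, \ul{p_t}+\ul{g}\text{ is a root}\big\}.
\end{equation}

\smallskip
\emph{Step 2: $z_k$ is linked to $v_*$, to $p_t$, and to every root $\ul{p_t}+\ul{g}$, where $t\geq t_*$ and $g\in B'$.}
Let $\gamma$ be the degree of a word of $B'$, and let $\mu$ and $\mu+\gamma$ be real roots. By (R),
$\fg_{\mu+\gamma}=[\fg_\gamma,\fg_\mu]$ and $\fg_\mu=[\fg_{-\gamma},\fg_{\mu+\gamma}]$. As $E_{z_k}$ commutes with $\fg_{\pm\gamma}$,
the word $z_k$ is linked to both $\mu$ and $\mu+\gamma$ or to neither. Since $z_k$ is linked to $x_k$, the claim follows from Step~1 and the equality
$-\ul{v_*}=\ul{p_{t_*}}-\ul{g_*}$. In particular, $kd\delta-\ul{v_*}$ is a real root.

\smallskip
\emph{Step 3: $y_k=v_*$ for all $k$.} Suppose that $y_k\neq v_*$, so that $g_k\neq g_*$. Let $C$ be the additive monoid generated by the
degrees of the words of $B'\setminus\{g_*\}$. Let $\psi$ be the coordinate of $\ul{g_*}$ in the basis of $V'$ given by $B'$. Then $\psi$ vanishes on $C$, and
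$\psi(\delta)>0$ by~\eqref{eq:delta}.

By~\eqref{eq:xi}, $\xi=\ul{p_{t_*}}+\ul{y_k}$ is a nonzero element of $C$. The vector $\ul{x_k}-\ul{p_{t_*}}=kd\delta-\xi$ has $\psi>0$,
so $g_*$ occurs among the steps leading from $p_{t_*}$ to $x_k$. Let $h_t=g_*$ be its last occurrence there. Then
$\ul{x_k}=\ul{p_t}+\ul{g_*}+\xi'$ with $\xi'\in C$. Consider the real root
\[
  \mu:=kd\delta-\ul{v_*}=\ul{x_k}+\xi-\ul{g_*}=\ul{p_t}+\eta,\qquad\text{where}\quad \eta=\xi+\xi'\in C\setminus\{0\}.
\]
By~\eqref{eq:no-larger} and (R), $(\ul{p_t},\ul{g})\geq 0$ for all $g\in B'\setminus\{g_*\}$. Hence $(\mu,\ul{p_t})>0$, and $\eta$ is a root by (R).
It is real, because $\psi(\eta)=0$.

By Lemma~\ref{lem:sums}, the word $y=\SL(\eta)$ lies in $U$, so it is a concatenation of generators with $\pi=0$. On such generators $\psi\geq 0$,
with equality only on $B'\setminus\{g_*\}$. So $y$ begins with a generator larger than $g_*=h_t$. Also $[E_{p_t},E_y]\neq 0$ by (R), since $\mu$ is a root.
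Lemma~\ref{lem:greedy} now gives $\pi(\mu)\leq 0$, whereas $\pi(\mu)=1$. This contradiction proves that $y_k=v_*$ for all $k$. In particular, $v=v_*$.

\smallskip
\emph{Step 4: periodicity.} Let $t,t'\geq t_*$ satisfy $\ul{p_{t'}}=\ul{p_t}+d\delta$. A root linked to $z_1$ remains a root after adding $\pm d\delta$.
So by Step 2, the sets in~\eqref{eq:rule} for $t$ and $t'$ coincide, and $h_t=h_{t'}$.
By Step 3, $\ul{x_k}=\ul{u}+(k-1)d\delta$. Write $x_2=uw$. Then the steps that make up $w$ repeat periodically, so
$uw^{k-1}$ is a record. It has the same degree as $x_k$, and therefore equals $x_k$.

\smallskip
\emph{Step 5: the period.} Let $\ell$ be the Lyndon word such that $w$ is a cyclic permutation of a power of $\ell$. Then $\ell$ is a subword of $ww$,
and hence of $z_3$, so $\ell\in\SL$. Its degree is proportional to $\delta$, so it is imaginary. The word $ww$ is a concatenation of words of $B'$, all of them shorter than $\ell$.
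Hence $\ell$ begins with a nonempty suffix $q$ of some $g\in B'$. By Lemma~\ref{lem:Bprime}, $\ell\geq q\geq g>z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imaginary}]
Start with $(S_n,B_n)=(\SL,I)$. Proposition~\ref{prop:descent}(b) produces admissible pairs $(S_{i-1},B_{i-1})=(S_i',B_i')$ for $i=n,\dots,2$,
and $S_0:=S_1'$ is empty. The imaginary words of $S_i\setminus S_{i-1}$ are the imaginary generators of $(S_i,B_i)$, which we denote by
$z_{i,1}>z_{i,2}>\cdots$. Proposition~\ref{prop:family} now gives (a). For $i\geq 2$, Lemma~\ref{lem:Bprime} gives
$\min S_{i-1}=\min B_{i-1}>z_{i,1}$, which proves (b). Part (c) follows from (b) and Proposition~\ref{prop:family}.
\end{proof}

\subsection{Connectivity}
\

Let $V_i$ and $\pi_i$ be the space and the linear form attached to $(S_i,B_i)$. Put $V_0=\BR\delta$ and
$\bar\Delta_i=\bar\Delta\cap(V_i/\BR\delta)$. For $r=1$, Lemma~\ref{lem:span} shows that
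\[
  \fc_k(V_i)=\spn\big\{\bb[\SL_1(k\delta)],\dots,\bb[\SL_i(k\delta)]\big\},
\]
so the $V_i$ describe the complete flags of~\cite[\S4]{ET1}. In untwisted types, the first assertion of the next corollary is due to~\cite[\S4]{ET2}.

\begin{corollary}\label{cor:connected}
The roots $\bar\alpha$ with $\chain(\alpha)$ increasing form a positive system in $\bar\Delta$. Its simple roots can be numbered
$\beta_1,\dots,\beta_n$ so that, for each $i$, the roots $\beta_1,\dots,\beta_i$ form a base of $\bar\Delta_i$ and have a connected Dynkin diagram.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pi}(a) and Proposition~\ref{prop:monotonicity}, a root of $\bar\Delta_i\setminus\bar\Delta_{i-1}$ has an increasing chain
exactly when $\pi_i$ is positive on it. So the increasing chains define a lexicographic positive system. The form $\pi_i$ is nonnegative on the
positive roots of $\bar\Delta_i$, and it vanishes precisely on $\bar\Delta_{i-1}$, which has rank $i-1$. Hence the base of $\bar\Delta_{i-1}$ is obtained from that of
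$\bar\Delta_i$ by deleting one root $\beta_i$.

It remains to show that $\bar\Delta_i$ is irreducible. By (A1) or~\eqref{eq:delta}, $\delta=\sum_{b\in B_i}m_b\ul{b}$ with all $m_b>0$.
An orthogonal decomposition of $\bar\Delta_i$ would split $B_i$ into two nonempty mutually orthogonal parts. By (A1), each of the two partial sums
would then be a multiple of $\delta$, contrary to the linear independence in (S1).
\end{proof}

\subsection{A Euclidean algorithm}
\

The moves of Subsection~\ref{ssec:lines} can be found from the root system alone.

\begin{proposition}\label{prop:algorithm}
Start from $p=\min B_i$ and $T=B_i\setminus\{p\}$, where $B_n=I$, and repeat:
\begin{itemize}[leftmargin=0.7cm]
\item expand $\delta=m\,\ul{p}+\sum_{g\in T}m_g\,\ul{g}$;
\item let $h$ be the largest word of $T$ such that $\ul{p}+\ul{h}$ is a root;
\item if $m_h\leq m$, replace $h$ by $ph$ in $T$; otherwise, replace $p$ by $ph$.
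\end{itemize}
Then $T$ changes only finitely many times. Its last change has $h=v_i$, and its final value is $B_{i-1}$ if $i\geq 2$. For each $k\geq 1$,
the word $p$ takes a value of degree $kd_i\delta-\ul{v_i}$, and this value is $u_iw_i^{\,k-1}$.
\end{proposition}

Here $d_i=1$ in untwisted types, while in twisted types $d_i$ is given by Proposition~\ref{prop:descent}(c).

\begin{proof}
Let $i\geq 2$. By Step 1 in the proof of Proposition~\ref{prop:family}, all steps are real, so the sequence of moves of Subsection~\ref{ssec:lines} continues forever.
Its last birth is that of $g_*$, whose parent is $v_i$. It suffices to show that this sequence obeys the stated rule.

After the last birth, $m=0$ and all $m_g>0$ by~\eqref{eq:delta}. Undoing the moves~\eqref{eq:moves}, we get $m\geq 0$ and $m_g>0$ in all states.
So a birth has $m_h\leq m$, and a growth move has $m_h>m$.

Consider a move with $h$ at time $t$. Then $\ul{p_t}+\ul{h}$ is a root, and $h\geq h_t$ because $p_th\geq p_{t+1}$. Suppose that $\ul{p_t}+\ul{g}$ is a root for some $g\in T$ with $g>h$.
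By (R) and Lemma~\ref{lem:greedy}, it is the degree of a word of $U$. Hence $\pi(g)<0$, and $g$ has a real child. By Lemma~\ref{lem:child}, this child is born at a time $\leq t$.
As $g>h$, its birth precedes the present move, which contradicts $g\in T$.

For $i=1$, there is no choice of $h$. The state $(u_1;\{v_1\})$ has $m=m_{v_1}=1$, and undoing~\eqref{eq:moves} shows that the earlier moves obey the rule.
From this state the rule replaces $v_1$ by $u_1v_1=w_1$, and then appends $w_1$ to $p$ forever.
\end{proof}

In the examples, the simple roots are labeled as in~\cite[\S4]{K}.

\begin{example}
Take the type $C_3^{(1)}$ with $1<3<0<2$, where $\delta=\alpha_0+2\alpha_1+2\alpha_2+\alpha_3$.
For $i=3$, the only birth is $2\mapsto 12$. So $v_3=2$ and $B_2=\{12,3,0\}$, and $p=1$ grows by $0,12,3,12,0,12,3,\dots$.
For $i=2$, the births are $0\mapsto 120$ and $3\mapsto 123$. So $v_2=3$ and $B_1=\{123,120\}$, and $p=12$ grows by $120,123,120,\dots$.
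We obtain
\begin{gather*}
  \SL_1(k\delta)=123\,(123120)^{k-1}\,120,\qquad \SL_2(k\delta)=12120\,(123120)^{k-1}\,3,\\
  \SL_3(k\delta)=10123\,(120123)^{k-1}\,2,
\end{gather*}
in agreement with the computer calculation in~\cite[\S6]{ET1}.
\end{example}

\begin{example}
Take the twisted type $A_5^{(2)}$ with $2<0<1<3$, where $\delta=\alpha_0+\alpha_1+2\alpha_2+\alpha_3$.
The algorithm gives $B_2=\{21,23,0\}$ and $B_1=\{210,23\}$. Here $(d_1,d_2,d_3)=(1,1,2)$, and
\begin{gather*}
  z_{1,k}=210\,(21023)^{k-1}\,23,\qquad z_{2,k}=2123\,(21023)^{k-1}\,0,\\
  z_{3,k}=202302123\,(2102302123)^{k-1}\,1.
\end{gather*}
The period $w_3$ is a cyclic permutation of $z_{2,2}$, so values $l>1$ do occur in Theorem~\ref{thm:imaginary}(c).
\end{example}


\end{document}
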